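\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}
\title{Nonstandard quasi-monotonicity and front selection in the KPP-Fisher equation with chemorepulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We establish a nonstandard quasi-monotonicity property of the logistic Keller-Segel system with chemorepulsion on the line. For every strength and range of the repulsion, we prove that wavefronts exist exactly for the speeds $c\ge c_*$, and that they are monotone and unique. We then show that solutions with compactly supported data converge to the slowest wavefront. A single critical strength separates pulled fronts from pushed ones, and we find the logarithmic delay in each regime.
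\end{abstract}
\end{frontmatter}

\section{Nonstandard quasi-monotonicity in a chemotaxis model}

In \cite{HT}, E. Hern\'andez and S. Trofimchuk reworked the Wu-Zou approach \cite{WZ} to traveling waves of equations whose nonlinearity $F$ is not quasi-monotone. Their method has two steps. First, one finds a linear operator $L$, not necessarily a multiple of the identity, such that
\begin{center}
{\bf NS}\qquad $F(u)-F(\phi)+L(u-\phi)\ge0$ \ {\it whenever} \ $\phi\le u$.
\end{center}
Second, one moves $L$ into the linear part of the equation and checks that the resulting operator has an inverse of constant sign. In \cite{HT}, $L$ is a delay operator, and the outcome is a sharp existence criterion for monotone fronts of a neutral KPP-Fisher equation.

In a similar spirit, we look for a hidden monotonicity in the Keller-Segel system with logistic growth and chemorepulsion,
\begin{equation}\label{KS}
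u_t=u_{xx}+\alpha(uv_x)_x+f(u),\qquad dv_{xx}-v+u=0,\qquad x\in\R,
\end{equation}
where $f(u)=u(1-u)$ and $\alpha,d>0$. Set $\sigma=d^{-1/2}$, $\beta=\alpha/d$ and $K(x)=\frac\sigma2e^{-\sigma|x|}$. For bounded non-negative solutions we have $v=K*u$, $|v_x|\le\sigma v$, and
\begin{equation}\label{ND}
u_t=u_{xx}+\alpha v_xu_x+gu,\qquad g:=1-u+\beta(v-u).
\end{equation}

Propagation in the attractive case $\alpha<0$ was studied in \cite{NPR,SSX}, among other works. Repulsion can accelerate the front, so that its speed cannot be read off from the linearization. Hamel and Henderson \cite{HH} gave upper and lower bounds for the spreading rate. Henderson \cite{He} proved that the minimal wave speed is $2$ for weak interactions and can be arbitrarily large for strong ones. Griette, Henderson and Turanova \cite{GHT} described its behavior in several limiting regimes. For small $d$, Avery, Holzer and Scheel \cite{AHS} located a transition from pulled to pushed fronts by singular perturbation methods. More recently, Shen \cite{Sh} obtained monotonicity, uniqueness and stability results for sufficiently fast waves, and Ibrahim and Yue \cite{IY} proved nonlinear stability of the critical front for weak nonlocal advection.

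To our knowledge, the basic questions have remained open for general $\alpha,d$. Do the wave speeds fill a half-line? Is the wave of a given speed unique? Does the Cauchy problem have a spreading speed, and does it select the slowest wave? We answer all of them affirmatively.

The obstacle is that (\ref{KS}) has no pointwise comparison principle. We will obtain one for another order. Let $\mathcal X$ be the space of bounded Lipschitz functions on $\R$ that are integrable at $+\infty$, and put
$$
\I u(x)=\int_x^{\infty}u(y)dy,\qquad \N[u]=-u'-\alpha u(K*u)'+\I f(u).
$$
The integrated form of (\ref{KS}) is $\partial_t\I u=\N[u]$. We write $\phi\preceq u$ if $\I\phi\le\I u$. This order is well known for mass-conserving equations with nonlocal drift \cite{BKM,KY}. The point here is that the logistic term also respects it when the larger function is nonincreasing. Throughout, $C,\delta,\gamma$ are positive constants that may change from line to line.

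\begin{thm}\label{T1}
Let $u,\phi,p\in\mathcal X$, with $u\ge0$ and $p$ nonincreasing, and define
$$
\M z=z''+\alpha(K*\phi)'z'+\beta u(K*z-z)+(1-2p)z+2\I(|p'|z).
$$
$({\bf A})$ If $z=\I(u-\phi)$, then, wherever $u$ and $\phi$ are differentiable,
\begin{equation}\label{ID}
\N[u]-\N[\phi]=\M z+\I[(\phi-p)^2]-\I[(u-p)^2].
\end{equation}
$({\bf B})$ Let $u,\phi,p$ also depend on $t\in[t_0,T]$ and be uniformly bounded. Let $z(t,x)$ be any continuous function with $|z|\le C(1+|x|)$, $z(t,+\infty)=0$ uniformly in $t$, and $z(t_0,\cdot)\ge0$. If $z_t\ge\M z-C|z_x|$ holds classically on the set $\{z<0\}$, then $z\ge0$.
\end{thm}
\begin{proof}
Since $z'=\phi-u$ and $(K*z)''=\sigma^2(K*z-z)$, the first two terms of $\N$ produce the first three terms of $\M$. Next,
$$
f(u)-f(\phi)=-(1-2p)z'+(\phi-p)^2-(u-p)^2.
$$
Applying $\I$ and integrating by parts gives (\ref{ID}).

For $({\bf B})$, the decreasing function $h=1+e^{-\sigma x/2}$ satisfies $\M h+C|h'|\le\Lambda h$ for some $\Lambda>0$. For $a>0$, the function $y=z+ae^{2\Lambda t}h$ is positive at $t=t_0$ and for large $|x|$. At a first zero of $y$ we would have $z<0$, $y_x=0$ and $\M y\ge0$. Hence $y_t\ge\Lambda ae^{2\Lambda t}h>0$ there, which is impossible. Now let $a\to0$. \hfill$\square$
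\end{proof}

Let $F(u)=\alpha(u(K*u)')'+f(u)$ and $L\psi=(1+\beta)\psi-\alpha(\psi(K*\phi)')'$. Taking $p=u$ in (\ref{ID}), we obtain
\begin{center}
$F(u)-F(\phi)+L(u-\phi)\succeq0$ \ {\it whenever $\phi\preceq u$ and $u\le1$ is nonincreasing.}
\end{center}
This resembles condition {\bf NS} of \cite{HT}. Moreover, $\I$ turns $\partial_t-\partial_{xx}+L$ into a local parabolic operator, and $({\bf B})$ is the corresponding comparison principle.

When $u$ and $\phi$ are both nonincreasing we always take $p=(u+\phi)/2$, so that the squares in (\ref{ID}) cancel. We will use the following two facts about bounded functions $z\ge0$ (for the second, take a sequence along which $z''\to0$):
\begin{align}
z(x_0)=0\quad&\Rightarrow\quad(\M z+cz')(x_0)\ge\beta u(x_0)(K*z)(x_0),\label{M1}\\
z(-\infty)=z'(-\infty)=0\quad&\Rightarrow\quad\limsup_{x\to-\infty}(\M z+cz')\ge2\int_\R|p'|z.\label{M2}
\end{align}

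\begin{definition}
A wavefront of speed $c$ is a bounded positive solution of
\begin{equation}\label{PE}
U''+(c+\alpha V')U'+gU=0,\qquad V=K*U,\quad g=1-U+\beta(V-U),
\end{equation}
such that $U(+\infty)=0$ and $\liminf_{x\to-\infty}U(x)>0$.
\end{definition}

Then $U(x-ct)$ solves (\ref{KS}). No monotonicity is assumed. For $c\ge2$, let $\lambda_-\le\lambda_+$ be the roots of $\lambda^2-c\lambda+1$. Let $\mathcal P$ be the set of positive nonincreasing $U\in\mathcal X\cap C^1(\R)$ with $U(-\infty)=1$. In analogy with the Hadeler-Rothe formula \cite{HR}, set
\begin{equation}\label{cs}
c_*=\inf_{U\in\mathcal P}\ \sup_{x\in\R}\frac{\N[U](x)}{U(x)}.
\end{equation}

\begin{thm}\label{T2}
$({\bf A})$ For all $\alpha,d>0$ we have $2\le c_*<\infty$, and a wavefront of speed $c$ exists if and only if $c\ge c_*$. It is unique up to translation and satisfies $U'<0$, $U(-\infty)=1$.

$({\bf B})$ For each $d>0$ there is $\alpha_*\in(0,\infty)$ such that the continuous function $\alpha\mapsto c_*$ equals $2$ on $(0,\alpha_*]$ and increases strictly to infinity on $[\alpha_*,\infty)$. For some $A>0$, the wavefront $U_*$ of speed $c_*$ satisfies, as $x\to+\infty$,
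$$
U_*(x)\sim Axe^{-x}\ \text{ if }\alpha<\alpha_*,\qquad U_*(x)\sim Ae^{-\lambda_+x}\ \text{ if }\alpha\ge\alpha_*.
$$
\end{thm}

Thus the transition found in \cite{AHS} for small $d$ occurs exactly once for every $d$. The next theorem shows that $U_*$ is the selected wave.

\begin{thm}\label{T3}
Let $u_0\ge0$, $u_0\not\equiv0$, be bounded, uniformly continuous and equal to zero for $x\ge x_0$. Let $u$ solve (\ref{KS}) with $u(0,\cdot)=u_0$. Then there is a bounded function $\xi(t)$ such that
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{x\ge0}\big|u(t,x)-U_*\big(x-c_*t+k\ln t-\xi(t)\big)\big|=0,
\end{equation}
where $k=3/2$ if $\alpha<\alpha_*$, $k=1/2$ if $\alpha=\alpha_*$, and $k=0$ if $\alpha>\alpha_*$. In the last case $\xi$ can be taken constant.
\end{thm}

In particular, compactly supported data spread in both directions with speed exactly $c_*$. In contrast with \cite{IY}, the interaction need not be weak and $u_0$ need not be close to a wave. For local equations, the three values of $k$ go back to \cite{Br,HNRR}, to \cite{AHR,Gi}, and to \cite{Ro}, respectively. We do not prove that $\xi(t)$ converges when $\alpha\le\alpha_*$.

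Theorem \ref{T2} is proved in Section 2 by the sliding method \cite{BN}, applied in the order $\preceq$. Theorem \ref{T3} is proved in Section 3, whose main additional ingredient is that every solution becomes monotone at an exponential rate. The Appendix contains two auxiliary lemmas.

\section{Proof of Theorem \ref{T2}}

\subsection{Shape of the wavefronts}

Bounded solutions of (\ref{PE}) have bounded derivatives, so their translates form compact families. A finite limit of a solution at $\pm\infty$ is a zero of $f$.

\begin{lemma}\label{Lsh}
Every wavefront belongs to $\mathcal P$ and satisfies $U'<0$, $\N[U]=cU$ and $c\ge2$. As $x\to+\infty$, either $U\sim Ae^{-\lambda_+x}$ (fast decay), or else $U\sim Ae^{-\lambda_-x}$ with $c>2$ or $U\sim Axe^{-x}$ with $c=2$ (slow decay).
\end{lemma}
\begin{proof}
Some limit of translates of $U$ attains the value $\sup U$. At that point $g\ge0$ and $V\le U$, so $\sup U\le1$. Similarly, some limit of translates has $\liminf_{x\to-\infty}U$ as its minimum. There $g\le0$ and $V\ge U$, so $U(-\infty)=1$.

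Suppose that $\omega=\sup_{x<y}(U(y)-U(x))>0$. In view of the limits at $\pm\infty$, $\omega$ is attained at a local minimum $x$ and a local maximum $y$. Thus $g(x)\le0\le g(y)$. But $V(y)-V(x)\le\omega$ gives $g(y)-g(x)\le-\omega$, a contradiction. So $U'\le0$ and $V'<0$. At a zero of $U'$ we would have $U''=0$ and $U'''\le0$, whereas differentiating (\ref{PE}) gives $U'''=-\beta UV'>0$. Hence $U'<0$.

Integrating (\ref{PE}) over $(x,\infty)$, we get
\begin{equation}\label{IE}
cU=\N[U]=|U'|+\alpha U|V'|+\I f(U),\qquad c=\int_\R f(U)>0.
\end{equation}
Normalize $U(0)=1/2$. For $x\ge0$ we have $\I U\le2\I f(U)\le-2c(\I U)'$, so
\begin{equation}\label{dec}
U(x+1)\le\I U(x)\le ce^{-x/(2c)},\qquad x\ge0.
\end{equation}
Therefore $V$ and $V'$ also decay exponentially. At $+\infty$, (\ref{PE}) is then an exponentially small perturbation of the linear equation $y''+cy'+y=0$, and the solutions of the two equations have the same asymptotics. Positivity excludes $c<2$ and leaves the listed alternatives. \hfill$\square$
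\end{proof}

\subsection{Existence}

A {\it half-wave} of speed $c$ is a continuous nonincreasing function $Q$ with $Q(-\infty)=1$ and $Q=0$ on $[0,\infty)$ that solves (\ref{PE}) on $(-\infty,0)$. Uniqueness for linear ordinary differential equations gives $Q'(0-)<0$, and integration gives
\begin{equation}\label{HW}
\N[Q]=cQ+|Q'(0-)|,\qquad x<0.
\end{equation}

\begin{lemma}\label{Lalt}
For each $c\in\R$ there is a wavefront or a half-wave of speed $c$.
\end{lemma}
\begin{proof}
Fix $l>1$ and $\Lambda=1+2\beta$. The function $H(u,v)=\Lambda u+f(u)+\beta u(v-u)$ is nondecreasing in both variables on $[0,1]^2$. Take $a\in[0,1]$ and a continuous nonincreasing $\tilde U:[-l,l]\to[0,1]$. Extend $\hat U=\max\{\tilde U,a\}$ to $\R$ by its end values, put $\hat V=K*\hat U$, and solve
$$
U''+(c+\alpha\hat V')U'-\Lambda U+H(\hat U,\hat V)=0,\qquad U(-l)=1,\quad U(l)=a.
$$
The forcing is nonincreasing in $x$ and lies in $[\Lambda a,\Lambda]$, so $a\le U\le1$. If $U$ were not nonincreasing, it would have an interior minimum $x$ and an interior maximum $y>x$ with $U(x)<U(y)$. The equation, however, gives $\Lambda U(x)\ge H|_x\ge H|_y\ge\Lambda U(y)$.

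Let $a'$ be the point of $[0,1]$ nearest to $a+1/2-U(0)$. The map $(\tilde U,a)\mapsto(U,a')$ is continuous and compact, so it has a fixed point by Schauder's theorem. The corresponding $U$ solves (\ref{PE}) on $(-l,l)$. The inequality $U(0)<1/2$ would force $a=1$ and $U\equiv1$. Hence either $U(0)=1/2$, and we put $x_l=0$, or $a=0$ and $U(x_l)=1/2$ for some $x_l\in(0,l)$.

Let $l\to\infty$. If $l-x_l$ is unbounded, a subsequence of $U(\cdot+x_l)$ converges to a wavefront. Otherwise a subsequence of $U(\cdot+l)$ converges to a half-wave. \hfill$\square$
\end{proof}

\begin{lemma}\label{Lex}
If $U\in\mathcal P$ satisfies $\N[U]\le cU$, then there is no half-wave of speed $c$.
\end{lemma}
\begin{proof}
Let $Q$ be such a half-wave. Since $\I f(U)$ and $\I f(Q)$ are bounded, $1-U$ and $1-Q$ are integrable at $-\infty$. So $z=\I(U(\cdot-\xi)-Q)$ is continuous on $[-\infty,0]$, and it is positive on $[0,\infty)$. Its minimum over $[-\infty,0]$ is continuous in $\xi$, positive for large $\xi$ and negative for large $-\xi$. Choose $\xi$ so that this minimum is zero. By (\ref{ID}) and (\ref{HW}), $\M z+cz'\le-|Q'(0-)|<0$ on $(-\infty,0)$. This contradicts (\ref{M1}) or (\ref{M2}). \hfill$\square$
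\end{proof}

The function $S=(1+e^x)^{-1}$ satisfies $-S'=f(S)$, and $|(K*U)'|\le\sigma/2$ for every $U\in\mathcal P$. Testing (\ref{cs}) with $S$ gives $c_*\le2+\alpha\sigma/2$. By Lemmas \ref{Lalt} and \ref{Lex}, there is a wavefront for each $c>c_*$. In particular $c_*\ge2$. Letting $c\downarrow c_*$ with $U(0)=1/2$, we get a wavefront of speed $c_*$. By Lemma \ref{Lsh} there is none for $c<c_*$, so half-waves exist for all such $c$.

\subsection{Uniqueness}

\begin{lemma}\label{Lsl}
Let $U_1,U_2$ be wavefronts of the same speed $c$, for the parameters $\alpha$ and $\alpha'\ge\alpha$ respectively. Suppose that $\lim_{x\to+\infty}U_2/U_1\in(0,\infty]$. Then $U_2$ can be translated so that $U_1\preceq U_2$ and $U_2/U_1\to1$ at $+\infty$. If $\alpha'>\alpha$, then $U_1$ does not have fast decay.
\end{lemma}
\begin{proof}
By Lemma \ref{Lsh}, a large translate of $U_2$ to the right exceeds $U_1$ on some half-line $[X,\infty)$. Since $1-U_2$ is integrable at $-\infty$, a further translation gives $U_1\preceq U_2$. Take the leftmost translate with this property and put $z=\I(U_2-U_1)\ge0$. By (\ref{ID}),
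$$
\M z+cz'=(\alpha'-\alpha)U_2V_2'\le0.
$$
If $z\equiv0$, then $U_1=U_2$ and $\alpha'=\alpha$. Otherwise (\ref{M1}) and (\ref{M2}) show that $z>0$ on $[-\infty,\infty)$. The limit of $U_2/U_1$ is at least $1$. If it were larger, a small translation of $U_2$ to the left would preserve $z\ge0$. So the limit equals $1$ and $z=o(\I U_1)$. On the other hand, Lemma \ref{Ltail} gives $z\ge\delta e^{-\lambda_+x}$ for $x\ge0$. This excludes fast decay of $U_1$. \hfill$\square$
\end{proof}

Let $U_1,U_2$ be two wavefronts with the same $\alpha$ and $c$. By Lemma \ref{Lsh}, we can label them so that Lemma \ref{Lsl} applies. After a translation, $U_1\preceq U_2$ and $U_2/U_1\to1$. The lemma now also applies with the roles exchanged, and the translation it provides must be trivial because the ratio already tends to $1$. Hence $U_2\preceq U_1$, and so $U_1=U_2$. This completes part $({\bf A})$.

\subsection{The critical strength of repulsion}

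The quotient in (\ref{cs}) is affine in $\alpha$, with slope in $[0,\sigma/2]$. Therefore $c_*$ is nondecreasing and Lipschitz in $\alpha$.

Take $0<\kappa<\min\{1,\sigma\}$ and $U=2S-S^{1+\kappa}\in\mathcal P$. Since $1-U\le1-S$,
$$
-U'+\I f(U)\le\big(2S-(1+\kappa)S^{1+\kappa}\big)+\Big(2S-\frac{S^{1+\kappa}}{1+\kappa}\Big)=2U-\frac{\kappa^2S^{1+\kappa}}{1+\kappa}.
$$
Also $U|(K*U)'|\le4\sigma S\,(K*S^\kappa)\le CS^{1+\kappa}$. So $c_*=2$ for small $\alpha$.

By (\ref{IE}), a wavefront satisfies $\alpha|V'|\le c$, and it passes from $3/4$ to $1/4$ on an interval of length at most $16c/3$. Enlarge this interval by $\sqrt d$ on each side. On the enlarged interval $V$ drops by at least $(1-e^{-1})/2>1/4$. Thus $\alpha\le4c(16c/3+2\sqrt d)$, and $c_*\to\infty$ as $\alpha\to\infty$. So $\alpha_*:=\max\{\alpha:c_*=2\}$ lies in $(0,\infty)$.

We claim that $U_*$ has fast decay for $\alpha\ge\alpha_*$. For a positive solution of (\ref{PE}), $r=-U'/U$ satisfies
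\begin{equation}\label{Ric}
r'=r^2-(c+\alpha V')r+g.
\end{equation}

Let first $\alpha>\alpha_*$. Take half-waves with speeds $c\uparrow c_*$, translated to equal $1/2$ at $0$. The right ends of their supports tend to $+\infty$, since by Lemma \ref{Lex} there is no half-wave of speed $c_*$. Hence they converge to $U_*$. For a large fixed $X$ and $c$ close to $c_*$, (\ref{Ric}) gives $r'<0$ whenever $x\ge X$ and $r=c_*/2$. As $r\to+\infty$ at the end of the support, we must have $r>c_*/2$ for $x\ge X$. In the limit, $-U_*'/U_*\ge c_*/2>\lambda_-$ on $[X,\infty)$, so the decay is fast.

Now let $\alpha\downarrow\alpha_*$, with $U_*(0)=1/2$. By (\ref{dec}), $U_*$ and $K*U_*$ are $O(e^{-2\kappa x})$ uniformly in $\alpha$, for a small $\kappa>0$. On the curve $r=1-e^{-\kappa x}$, (\ref{Ric}) gives $r'\le Ce^{-2\kappa x}<\kappa e^{-\kappa x}$ for $x\ge X$, with $X$ independent of $\alpha$. So $r$ can cross this curve only downwards. Since $r\to\lambda_+>1$, it lies above the curve on $[X,\infty)$. The limiting wavefront for $\alpha=\alpha_*$ is therefore $O(e^{-x})$. This proves the claim.

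By the last assertion of Lemma \ref{Lsl}, fast decay of $U_*$ for some $\alpha$ forces a strictly larger $c_*$ for every $\alpha'>\alpha$. Hence $c_*$ increases strictly on $[\alpha_*,\infty)$, and the decay is slow for $\alpha<\alpha_*$. Theorem \ref{T2} is proved. \hfill$\square$

\section{Proof of Theorem \ref{T3}}

In this section $U=U_*$, $V=K*U$, $c=c_*$ and $m=\I U$. By standard parabolic theory (cf. \cite{HH}), the solution $u$ is global, and it is positive and smooth for $t>0$. Moreover $|u_x|\le C(1+t^{-1/2})$, and all derivatives are bounded for $t\ge1$. Since $v\le\sup u$, comparison with the logistic equation gives $u\le1+Ce^{-t}$.

Lemma \ref{Lest} supplies two more facts. Locally uniformly in $t>0$, the function $u(t,\cdot)$ is decreasing for large $x$ and has Gaussian decay at $+\infty$. Also, for some $\gamma\in(0,\sigma/4)$,
\begin{equation}\label{loc}
|u(t,x)-1|\le Ce^{-\gamma t}\cosh(4\gamma x),\qquad t\ge2,\ x\in\R.
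\end{equation}

\subsection{Asymptotic monotonicity}

The next proof uses a two-point maximum principle, a device familiar from gradient estimates (see e.g. \cite{AC}).

\begin{lemma}\label{Lmon}
For some $\gamma_1>0$ we have $u(t,y)-u(t,x)\le Ce^{-\gamma_1t}$ whenever $0\le x\le y$ and $t\ge2$.
\end{lemma}
\begin{proof}
Put $\theta=1/(1+\beta)$, fix $0<\gamma_1<\min\{\theta,\gamma\}$, and let
$$
\Omega(t)=\sup_{0\le x\le y}\big(u(t,x)^{-\theta}-u(t,y)^{-\theta}\big).
$$
Since $u$ is bounded, it suffices to prove that $\Omega(t)<C_1e^{-\gamma_1t}$ for a large $C_1$. The tail of $u$ is decreasing, so on bounded time intervals the supremum can be taken over a compact set. Thus $\Omega$ is finite and continuous.

Suppose that $t>2$ is the first time at which $\Omega=C_1e^{-\gamma_1t}$, and let $x<y$ be a maximizing pair. For large $C_1$, (\ref{loc}) and $u\le1+Ce^{-t}$ exclude $x=0$. Put $a=u(t,x)<b=u(t,y)$. By maximality, $u\ge a$ on $[0,y]$ and $u\le b$ on $[x,\infty)$. So $u_t(x)\ge g(x)a$ and $u_t(y)\le g(y)b$ by (\ref{ND}).

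The kernel $K(y-s)-K(x-s)$ has zero integral, and it is positive exactly for $s>(x+y)/2$. Integrating it against $u(t,s)-a$, we get
$$
v(y)-v(x)\le b-a+\int_{-\infty}^0K(s)(a-u(t,s))_+ds\le b-a+Cae^{-\gamma t}.
$$
The last step uses (\ref{loc}) and $(a-u)_+\le a(1-u/\sup u(t,\cdot))$. Hence $g(y)-g(x)\le a-b+Cae^{-\gamma t}$. In addition, $g(x)\ge1-a/\theta$ and
$$
a\Omega=ab^{-\theta}\big((b/a)^\theta-1\big)\le\theta b^{-\theta}(b-a).
$$
Combining these inequalities,
$$
\partial_t\big(u(t,x)^{-\theta}-u(t,y)^{-\theta}\big)\le\theta\big[-\Omega g(x)+b^{-\theta}(g(y)-g(x))\big]\le-\theta\Omega+Ce^{-\gamma t}.
$$
By the choice of $t$, the left side is at least $-\gamma_1\Omega$. This is impossible for large $C_1$. \hfill$\square$
\end{proof}

\subsection{Comparison with barriers}

Let $\chi$ be a smooth nondecreasing function with $\chi=0$ on $(-\infty,1]$, $\chi>0$ on $(1,\infty)$ and $\chi=1$ on $[2,\infty)$. Put $w=1+\chi(x+2)(u-1)$. Then $w=u$ for $x\ge0$ and $w=1$ for $x\le-1$. Write $\mathcal R[\phi]=\partial_t\I\phi-\N[\phi]$.

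Given $\varepsilon(t)>0$, consider smooth functions $\phi(t,x)$, $t\ge t_1$, that are bounded and decay exponentially at $+\infty$, locally uniformly in $t$. We call $\phi$ an {\it upper barrier} if, for some bounded $p$ with $p(t,\cdot)\in\mathcal X$ nonincreasing,
$$
\mathcal R[\phi]\ge\varepsilon|\phi|+\I[(\phi-p)^2].
$$
We call it a {\it lower barrier} if
$$
\mathcal R[\phi]\le-\varepsilon\big(|\phi|+\min\{1,\I\phi\}\big)\quad\text{wherever }\I\phi>0.
$$

\begin{lemma}\label{Lcp}
There is an exponentially decaying $\varepsilon(t)$ with the following property for all large $t_1$. If $\phi$ is an upper barrier and $w\preceq\phi$ at $t=t_1$, then $w\preceq\phi$ for all $t\ge t_1$. If $\phi$ is a lower barrier and $\phi\preceq w$ at $t=t_1$, then $\phi\preceq w$ for all $t\ge t_1$.
\end{lemma}
\begin{proof}
Let $\hat p(t,x)=\inf_{y\le x}w(t,y)$. We claim that, for large $t$ and some exponentially decaying $\varepsilon_0(t)$,
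\begin{equation}\label{def}
|\mathcal R[w]|\le\varepsilon_0w,\qquad 0\le w-\hat p\le\varepsilon_0.
\end{equation}
The second estimate follows from Lemma \ref{Lmon}, (\ref{loc}) and $u\le1+Ce^{-t}$. For $x\ge0$ we have $\mathcal R[w]=\alpha w\,K'*(w-u)$, and (\ref{loc}) applies. For $x<0$,
$$
\mathcal R[w](x)=\mathcal R[w](0)+\int_x^0\big(w_t-f(w)\big)+\big[w_x+\alpha w\,K'*(w-1)\big]_0^x.
$$
The functions $w_t,w_x,f(w)$ vanish for $x\le-1$. On $[-1,0]$ they are exponentially small, by (\ref{loc}) and interpolation. By (\ref{loc}), $K'*(w-1)$ is exponentially small on $x\le0$. Since $w\ge1/2$ there for large $t$, (\ref{def}) follows.

Let $\phi$ be an upper barrier with $\varepsilon\ge\varepsilon_0$. By (\ref{ID}), $z=\I(\phi-w)$ satisfies $z_t\ge\M z-\varepsilon|z_x|$. So Theorem \ref{T1}$({\bf B})$ gives the first assertion.

For $B\ge1$ we have $\I f(BS)\le BS$. Hence $\phi=BS(x-c't-\xi)$ is an upper barrier, with $p=\phi$, when $c'$ is large. Taking $B$ and $\xi$ large, we conclude that $\I w(t,-1)=O(t)$. Now $w-\hat p$ vanishes for $x\le-1$ and is at most $\min\{w,\varepsilon_0\}$. With $\varepsilon=C(1+t)\varepsilon_0$ we therefore get
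$$
\I[(w-\hat p)^2]\le\varepsilon\min\{1,\I w\}.
$$
Let $\phi$ be a lower barrier and $z=\I(w-\phi)$. Where $z<0$ we have $\I\phi>\I w>0$, and (\ref{ID}) with $p=\hat p$ gives $z_t\ge\M z-\varepsilon|z_x|$. Theorem \ref{T1}$({\bf B})$ applies again. \hfill$\square$
\end{proof}

At a fixed time, $(-1-x)_+\le\I w\le C+(-x)_+$, and $\I w$ decays at $+\infty$ faster than any exponential. So the initial inequality in Lemma \ref{Lcp} can be achieved by translating $\phi$, provided that at $t=t_1$
\begin{equation}\label{ini}
\I\phi\ge\max\{-x-C,\ \delta e^{-Cx_+}\}\ \ \text{(upper)},\qquad \I\phi\le(C-x)_+\ \ \text{(lower)}.
\end{equation}

Our barriers will have the form $\I\phi=m(s)+Z(t,s)$, where $s=x-X(t)$. With primes on $Z$ denoting $\partial_s$, direct substitution gives
\begin{equation}\label{res}
\mathcal R[\phi]=Z_t+(X'-c)\phi-\M_0Z-\mathcal B(Z),\qquad \M_0Z=Z''+cZ'+Z+\mathcal SZ,
\end{equation}
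where
$$
\mathcal SZ=\alpha V'Z'+\alpha U(K*Z')'+2\I(UZ'),\qquad \mathcal B(Z)=-\alpha Z'(K*Z')'-\I(Z'^2).
$$

\subsection{Solutions trapped between two wavefronts}

The next lemma adapts a Liouville theorem of Berestycki and Hamel \cite{BH}.

\begin{lemma}\label{Lli}
Suppose that there is $C$ such that, for each fixed $s$ and as $t\to\infty$,
\begin{equation}\label{trap}
m(s+C)-o(1)\le\I w(t,s+ct-k\ln t)\le m(s-C)+o(1).
\end{equation}
Then (\ref{conv}) holds with a bounded $\xi(t)$.
\end{lemma}
\begin{proof}
Let $t_n\to\infty$. Along a subsequence, $w(t+t_n,s+c(t+t_n)-k\ln t_n)$ converges locally to an entire solution $W(t,s)\in[0,1]$ of (\ref{KS}) in the frame of speed $c$. By (\ref{def}), $W$ is nonincreasing in $s$. By (\ref{trap}), $M=\I W$ satisfies
\begin{equation}\label{tr2}
m(s+C)\le M(t,s)\le m(s-C).
\end{equation}
Consequently $W\le C\min\{1,m\}$, and $W(t,-\infty)=1$ uniformly in $t$. It suffices to prove that $W$ is a translate of $U$. Indeed, (\ref{def}) and $w\le1+Ce^{-t}$ then make the convergence uniform in $s$, and (\ref{tr2}) bounds the translation.

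Fix $\tau\in\R$. Let $\zeta$ be the least non-negative number such that
$$
z(t,s):=M(t+\tau,s-\zeta)-M(t,s)\ge0\quad\text{on }\R^2,
$$
and suppose that $\zeta>0$. The function $z$ is bounded, and $z_t=\M z+cz_s$ by (\ref{ID}). Hence
\begin{equation}\label{zin}
z_t\ge z_{ss}+(c+b_1)z_s+(1+b_0)z+2\I(|p_s|z),
\end{equation}
where $b_0,b_1$ are bounded and decay exponentially as $s\to+\infty$, uniformly in $t$.

{\it Bounded $s$.} The infimum of $z$ over each strip $|s|\le R$ is positive. Otherwise time translates of $W$ would converge to a solution satisfying (\ref{tr2}) whose $z$ vanishes at a point with $t=0$. By the strong maximum principle, $M(t+\tau,s-\zeta)=M(t,s)$ for all $t\le0$ and all $s$. Iterating this relation backward in time contradicts (\ref{tr2}).

{\it Negative $s$.} For large $R$, $p$ drops by at least $1/2$ on $[-R,R]$. So the last term of (\ref{zin}) is at least some $\delta>0$ for $s\le-R$. On that half-line, compare $z$ with $\delta'(1-e^{-C(t-t_0)})$ for a small $\delta'$, and let $t_0\to-\infty$. This gives $z\ge\delta'$ for $s\le-R$.

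{\it Positive $s$.} If $U$ has fast decay, Lemma \ref{Ltail} gives $z\ge\delta m$ for $s\ge0$. If the decay is slow, then $c=2$, and $H=e^sM$ satisfies
$$
H_t=H_{ss}+O(e^{-\kappa s}),\qquad 0\le H\le C(1+s),\qquad s\ge0,
$$
for some $\kappa>0$. Subtract from $H$ a bounded entire solution with the same forcing and the same values at $s=0$. It exists because $C(2-e^{-\kappa s})$ is a supersolution. The odd extension of the difference is an entire solution of the heat equation bounded by $C(1+|s|)$, so it equals $as$. Thus $H=as+O(1)$, with $a>0$ by (\ref{tr2}). Then $e^sz=a(e^\zeta-1)s+O(1)$, and again $z\ge\delta m$ for $s\ge0$.

Altogether, $z\ge\delta W(t+\tau,s-\zeta)$ on $\R^2$. Since $W$ is nonincreasing, $\zeta$ can be decreased, which is a contradiction. So $\zeta=0$ for every $\tau$. This means that $W$ does not depend on $t$, and Theorem \ref{T2} identifies it. \hfill$\square$
\end{proof}

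\subsection{The case $c_*>2$}

We use barriers of the Fife-McLeod and Rothe type \cite{FM,Ro}. Let $\Psi=\ln(1+e^{-cs/2})$. Because $U$ has fast decay, $U=o(\Psi)$ as $|s|\to\infty$. Moreover, $\M_0\Psi/\Psi$ tends to $-1$ at $-\infty$ and to $1-c^2/4<0$ at $+\infty$. Hence
$$
\M_0\Psi\le-3\nu\Psi+DU
$$
for some $D,\nu>0$. We take $\nu$ smaller than the decay rate of $\varepsilon$. Choose
$$
Z=q\Psi,\qquad q=q_1e^{-\nu(t-t_1)},\qquad X'=c+Dq.
$$
The functions $U,m,|\Psi'|,|\mathcal B(\Psi)|$ are all bounded by $C\Psi$. So for small $|q_1|\ne0$, (\ref{res}) gives
$$
\mathcal R[\phi]/q=-\nu\Psi+D(U-q\Psi')-\M_0\Psi-q\mathcal B(\Psi)\ge\nu\Psi.
$$
For $t_1\ge T(|q_1|)$, the function $\phi$ is therefore an upper barrier if $q_1>0$ (with $p=\phi$) and a lower barrier if $q_1<0$. Both satisfy (\ref{ini}), and $X-ct$ changes in total by at most $D|q_1|/\nu$. Lemma \ref{Lcp} yields (\ref{trap}) with $k=0$, and Lemma \ref{Lli} yields (\ref{conv}).

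The same barriers show that
$$
|\I w(t,s+ct+\xi(t))-m(s)|\le m(s-C)-m(s+C)+o(1)\Psi(s)
$$
uniformly in $s$. The difference on the right is $o(\Psi)$ as $|s|\to\infty$. Together with (\ref{conv}), this gives
$$
\sup_s|\I w(t,s+ct+\xi(t))-m(s)|/\Psi(s)\to0.
$$
So for any small $q_1>0$ and all large $t_1$, we can restart both barriers at $X(t_1)=ct_1+\xi(t_1)$ with amplitudes $\pm q_1$. All limit points of $\xi(t)$ then lie within $Dq_1/\nu$ of $\xi(t_1)$. Hence $\xi(t)$ converges.

\subsection{The case $c_*=2$}

Let $j=1$ if $\alpha<\alpha_*$ and $j=0$ if $\alpha=\alpha_*$, so that $k=j+1/2$. Fix $\kappa>0$ with $5\kappa<\min\{1,\sigma\}$. Then $U,V,V'=O(e^{-5\kappa s})$. By (\ref{PE}), after a translation of $U$,
$$
e^sm=h+O(e^{-4\kappa s}),\qquad e^sU=h-h'+O(e^{-4\kappa s}),\qquad h:=As^j,\quad A>0.
$$
For $Z$ vanishing on $s\le1$, put $\|Z\|=\sup e^{(1-\kappa)s}|Z'|$. The definitions give
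\begin{equation}\label{SB}
|\mathcal SZ|\le C\|Z\|e^{-(1+3\kappa)s_+},\qquad |\mathcal B(Z)|+\I(Z'^2)\le C\|Z\|^2e^{-(1+3\kappa)s_+}.
\end{equation}

\underline{Step I: a corrector}. Let $\mathcal LP=P''+(2+\alpha V')P'+(1-(2+\beta)U)P$. Then
$$
\M_0P=\mathcal LP+\beta U\,K*P+2\I(|U'|P),\qquad \mathcal LU=-U^2-\beta UV<0.
$$
For $\mu>0$, define $P$ by $P=0$ on $s\le1$ and $\mathcal LP=\chi e^{-s}(2jA+\mu e^{-\kappa s})$. The quotient $\rho=P/U$ satisfies
$$
(U^2e^{2s+\alpha V}\rho')'=Ue^{2s+\alpha V}(\mathcal LP-\rho\mathcal LU).
$$
So $\rho>0$ for $s>1$, and $U^2e^{2s+\alpha V}\rho'$ is positive and increasing there.

The function $\pi=e^sP$ solves $\pi''=2jA+\mu e^{-\kappa s}+O(e^{-5\kappa s})(|\pi|+|\pi'|)$. It therefore grows polynomially, and $\pi''=2jA+O(e^{-\kappa s})$. If $j=1$, take $\mu=1$. If $j=0$, then $\liminf_{s\to\infty}\rho'>0$, so $\pi'(\infty)>0$, and we choose $\mu$ so that $\pi'(\infty)=A$. In both cases, for $s\ge2$,
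$$
\pi=sh+\pi_1,\qquad \pi_1=O(s^j),\qquad \pi_1'=O(j+e^{-\kappa s}).
$$
Since $P\ge0$ and $e^s\M_0P=\pi''+e^s\mathcal SP$, we obtain
\begin{equation}\label{P}
\M_0P\ge\delta\quad(s\le2),\qquad \ell:=\pi_1''+e^s\mathcal SP\ge\mu e^{-\kappa s}\quad(s\ge2).
\end{equation}
The first bound comes from the term $2\I(|U'|P)$.

\underline{Step II: the barriers}. As in \cite{HNRR,Gi}, we match the wave with a Gaussian tail. Put $\eta=s/\sqrt t$ and
$$
\omega(\eta)=\eta^j(\eta^2-\eta)e^{-\eta},\qquad E(\eta)=(1+\eta)^{j+3}e^{-\eta},
$$
$$
\Phi=\Big(\frac j2-\frac14-k\Big)\omega-\frac\eta2\omega'-\omega''.
$$
We have $\Phi\sim E/2$ at infinity, and $\Phi(0)=2$ if $j=1$. So we can fix $D$ such that
\begin{equation}\label{Phi}
\Phi(\eta)+D\eta^je^{-\eta^2/4}\ge\delta E(\eta),\qquad \eta\ge0.
\end{equation}
With $q=\pm t^{-1/4}$, take $X'=2+(Dq-k)/t$ and
$$
Z=e^{-s}\Big[\chi h\big(e^{-\eta^2/4}-1+q\eta^2e^{-\eta}\big)-qt^{-1/2}\pi e^{-\eta}\Big].
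$$
Then $X=2t-k\ln t+O(1)$. Also $Z=-qt^{-1/2}P+Z_1$ with $\|Z_1\|=O(1/t)$, and $\|Z\|^2=O(1/t)$. By (\ref{SB}), the term $\I(Z'^2)$ required of an upper barrier with $p=U$ is of the same size as the errors below.

For $s\le2$, (\ref{res}) and (\ref{SB}) give
\begin{equation}\label{R1}
\mathcal R[\phi]=qt^{-1/2}\M_0P+O(1/t).
\end{equation}

For $s\ge2$, put $H=h+e^sZ$. Then $H=H_0+H_1+H_2$, where
$$
H_0=he^{-\eta^2/4},\qquad H_1=Aqt^{j/2}\omega(\eta),\qquad H_2=-qt^{-1/2}\pi_1e^{-\eta}.
$$
We have $e^s\I\phi=H+O(e^{-4\kappa s})$ and $e^s\phi=H-H_s+O(e^{-4\kappa s})$. With $\mathcal H=\partial_t-\partial_{ss}-k/t$, formulas (\ref{res}) and (\ref{SB}) give
$$
e^s\mathcal R[\phi]=\mathcal HH+\frac{Dq}tH+O\Big(\frac{|H_s|}t\Big)+qt^{-1/2}e^s\mathcal SP+O\Big(\frac{e^{-3\kappa s}}t\Big).
$$
Write $\mathcal E=t^{(j-3)/2}E(\eta)+t^{-1}e^{-\kappa s-\eta}$. For large $t$, direct computation shows that
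$$
\mathcal HH_0=0,\qquad \mathcal HH_1=Aqt^{j/2-1}\Phi(\eta),\qquad \mathcal HH_2=qt^{-1/2}\pi_1''e^{-\eta}+O(\mathcal E).
$$
Furthermore, each of the quantities
$$
\frac{H_s}t,\qquad \frac qt(H_1+H_2),\qquad qt^{-1/2}(1-e^{-\eta})e^s\mathcal SP,\qquad \frac{e^{-3\kappa s}}t
$$
is $O(\mathcal E)$. Consequently,
\begin{equation}\label{R2}
e^s\mathcal R[\phi]=Aqt^{j/2-1}\big[\Phi+D\eta^je^{-\eta^2/4}\big]+qt^{-1/2}\ell e^{-\eta}+O(\mathcal E).
\end{equation}
By (\ref{P}) and (\ref{Phi}), the explicit terms in (\ref{R1}) and (\ref{R2}) have the sign of $q$. They exceed the errors by a factor of at least $\delta t^{1/4}$. They also dominate the terms containing $\varepsilon(t)$, since $e^s(|\phi|+|\I\phi|)\le Ct^{j/2}E(\eta)$ for $s\ge2$. Thus, for large $t$, $\phi$ is an upper barrier if $q>0$ and a lower barrier if $q<0$.

\underline{Step III: conclusion}. For $s\ge2$,
$$
H=h\big[e^{-\eta^2/4}+q\big(\eta^2-\eta+O(t^{-1/2})\big)e^{-\eta}\big].
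$$
Fix a large time $t_1$. If $q>0$, then $H\ge\frac12h(e^{-\eta^2/4}+q\eta^2e^{-\eta})$. This dominates the remainder $O(e^{-4\kappa s})$ for $s\ge R$, with $R$ independent of $t_1$. For $s\le R$, $\I\phi$ is close to $m$. If $q<0$, then $\I\phi<0$ for large $s$. In both cases $\I\phi=m$ for $s\le1$, so (\ref{ini}) holds.

Since $Z\to0$ locally uniformly as $t\to\infty$, Lemma \ref{Lcp} gives (\ref{trap}). Lemma \ref{Lli} then completes the proof of Theorem \ref{T3}. \hfill$\square$

\section*{Appendix}

\subsection*{A lower bound at the leading edge}

\begin{lemma}\label{Ltail}
Let $c\ge2$ and $\kappa\in(0,1)$. Suppose that $z(t,s)$, $t\in\R$, $s\ge0$, has a positive infimum on each strip $0\le s\le R$ and satisfies
$$
z_t\ge z_{ss}+cz_s+z-Ce^{-2\kappa s}(z+|z_s|).
$$
Then $z\ge\delta e^{-\lambda_+s}$ for some $\delta>0$.
\end{lemma}
\begin{proof}
The function $y=e^{\lambda_+s}z$ satisfies
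$$
y_t\ge\mathcal Gy:=y_{ss}-(2\lambda_+-c)y_s-Ce^{-2\kappa s}(y+|y_s|),
$$
and $2\lambda_+-c\ge0$. For small $a>0$ let $y_a=1+e^{-\kappa s}-as$. There is $R$, independent of $a$, such that $\mathcal Gy_a\ge\frac12\kappa^2e^{-\kappa s}$ on the compact interval $J_a=\{s\ge R:y_a\ge0\}$. So $\mathcal Gy_a>\nu y_a$ on $J_a$ for some $\nu=\nu(a)>0$.

Let $2\delta=\inf_ty(t,R)$ and fix $t_1$. The function $\delta e^{\nu(t-t_1)}y_a$ lies below $y$ on $J_a$ for very negative $t$, and at the ends of $J_a$ for all $t\le t_1$. It is a strict subsolution, so it cannot touch $y$ for $t\le t_1$. Hence $y(t_1,\cdot)\ge\delta y_a$ on $J_a$. Now let $a\to0$. \hfill$\square$
\end{proof}

\subsection*{Two estimates for the Cauchy problem}

\begin{lemma}\label{Lest}
Under the assumptions of Theorem \ref{T3}, $u_x/u\le C_T-(x-x_0)/(2t)$ for $0<t\le T$, and (\ref{loc}) holds.
\end{lemma}
\begin{proof}
The function $\hat u=e^{\alpha v/2}u$ solves $\hat u_t=\hat u_{xx}+G\hat u$, where
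$$
G=g+\frac\alpha2(v_t-v_{xx})-\frac{\alpha^2}4v_x^2,\qquad v_t-v_{xx}=\alpha K'*(uv_x)+K*f(u).
$$
Thus $G$ is bounded and $|G_x|\le C(1+t^{-1/2})$. Let $B$ be the Brownian bridge from $0$ to $0$ on $[0,t]$ associated with $\partial_{xx}$. By the Feynman-Kac formula,
$$
\hat u(t,x)=\int_{-\infty}^{x_0}\frac{e^{-(x-y)^2/4t}}{\sqrt{4\pi t}}\,\hat u(0,y)\ \mathbb E\exp\Big(\int_0^tG\big(s,y+\tfrac st(x-y)+B_s\big)ds\Big)dy.
$$
The logarithmic $x$-derivative of the expectation is bounded by $\int_0^t\sup|G_x|\,ds$. That of the heat kernel is at most $-(x-x_0)/(2t)$. This proves the first estimate.

Next, there is $\delta>0$ such that $t\ge2$ and $u(t,x)\le\delta$ imply $\alpha|v_x|\le1/4$ and $g\ge1/2$ at $(t,x)$. Otherwise a limit of translates of $u$ would vanish at a point where $v>0$, contrary to the strong maximum principle.

Let $\varphi=(1-x^2/144)_+^2$ and $r=12\sqrt\varphi$. On $(-12,12)$,
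$$
144\big(\varphi''-|\varphi'|/2+\varphi/2\big)\ge8-3r+r^2/2>0.
$$
Decrease $\delta$ so that $u(2,\cdot)>\delta\varphi$. By (\ref{ND}), for $|a|\le1/4$ the function $\delta\varphi(x-a(t-2))$ cannot touch $u$ from below. Hence $u\ge\delta$ in the cone $|x|\le(t-2)/4$.

Finally, $y=1-u$ solves
$$
y_t=y_{xx}+\alpha v_xy_x+\beta u(K*y-y)-uy.
$$
For small $\gamma$, the function $\bar y=Ce^{-\gamma t}\cosh(4\gamma x)$ is a strict supersolution of this equation inside the cone. For large $C$, it exceeds $\sup|y|$ outside the cone and at $t=2$. Neither $y$ nor $-y$ can touch $\bar y$ for a first time, which proves (\ref{loc}). \hfill$\square$
\end{proof}

\end{document}
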